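\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}

\title[Eulerian polynomials without the identity]{Eulerian polynomials without the identity: real roots and the threshold $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a study of the face lattice of the permutohedron, Rossi introduced polynomials $\chi_n(q;t)$, expressed them through descents and inversions of permutations, and conjectured that they have only real roots when $q\ge1$. We prove this conjecture for all $n$. We also show that the range is sharp: for each $0<q<1$ there are nonreal roots once $n$ is large. The main step is to prove that for $q \geq 1$ the $q$-Eulerian polynomial stays real-rooted when the identity permutation is omitted. We also settle Rossi's question on log-concavity of the coefficients of $\chi_n(q;t)/(t-1)$, which holds for every $q>0$.
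\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian polynomials and a missing permutation}

In \cite{Rossi}, a family of polynomials $\chi_n(q;t)$ arose from a study of the face lattice of the permutohedron. We need only the formula for them in \cite[Theorem 9.3]{Rossi}, which we take as the definition:
\begin{equation}\label{eq:chi}
\chi_n(q;t)=t^n-t^{n-1}P_n(1-1/t),\qquad P_n(x)=\sum_{\sigma\in S_n}x^{\des\sigma}q^{\inv\sigma}.
\end{equation}
Here $\des$ and $\inv$ count descents and inversions.

At $q=1$, $P_n$ is the Eulerian polynomial, whose roots are real by a theorem of Frobenius \cite{Frob}. For example, when $n=4$ one has
\[
P_4(x)=1+11x+11x^2+x^3,\qquad \chi_4(1;t)=(t-1)(t^3-23t^2+13t-1),
\]
and $\chi_4$ is real-rooted too. This is not a formal consequence of Frobenius' theorem. After a fractional linear substitution, $\chi_n$ becomes $(1-x)P_n(x)-1$, and subtracting a constant from a real-rooted polynomial can easily create nonreal roots. One has to know how \emph{high} the graph of $P_n$ rises between consecutive roots, and the usual interlacing arguments record only signs.

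We prove that every local maximum of $P_n$ is at least $1$. Equivalently,
\[
P_n(x)-1=\sum_{\sigma\neq\mathrm{id}}x^{\des\sigma}q^{\inv\sigma}
\]
is real-rooted. In the example above this polynomial is $x(11+11x+x^2)$.

\subsection{The dependence on $q$}

Savage and Visontai \cite[Theorem 5.4]{SV} proved that $P_n$ is real-rooted for every real $q>0$. The polynomials $\chi_n$ are more sensitive. Rossi \cite[\S9.4]{Rossi} found nonreal roots for $n=9$ at $q=\frac1{10},\frac15,\frac13$ and for $n=10$ at $q=\frac12$, and conjectured that there are none when $q\ge1$. Two further problems are left open there: to find the threshold in $q<1$, and to decide whether the coefficients of $\chi_n/(t-1)$ are log-concave in absolute value for all $n$ and all $q>0$. The latter was checked for $n\le9$ at several values of $q$.

In this paper we prove the conjecture, we show that no $q<1$ works for all $n$, and we prove the log-concavity. These results are collected in Theorem~\ref{thm:main}.

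Here is a sketch of the proof of the conjecture. For $q>1$, the number $P_n(-y)$ can be computed by iterating a partial summation operator $T$. The two ends of each resulting sequence differ by the factor $-y$, so one may think of the sequence as living on a circle with a twist. The operator $T$ preserves the property of having at most one sign change, and it has an explicit complex left eigenvector $\Lambda$. For suitable $y$ the relevant sequence has no sign change at all. The triangle inequality then bounds $|P_n(-y)|$ from below by a power of a single eigenvalue, and the other eigenvalues never need to be estimated.

Several ingredients are classical. The refinement by last letter in \S\ref{subsec:roots} is the method of \cite{SV}. At $q=1$, the functions obtained by iterating $T$ are Schoenberg's exponential Euler splines \cite{Sch}, up to normalization. Locating real roots by the argument of a complex pole of a generating function is a technique used by Forg\'acs and Tran \cite{FT}. What we add is the lower bound for the heights.

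\subsection{Remarks on the threshold}

For fixed $n$, let $q_n$ be the infimum of those $q_0>0$ such that $\chi_n(q;t)$ is real-rooted for all $q\ge q_0$. Our results say that $q_n\le1$ and $q_n\to1$. We do not compute the individual numbers $q_n$, nor the rate of convergence. Rossi also asks for a natural complex over $\mathbb F_q$ with the unsigned coefficients of $\chi_n/(t-1)$ as Betti numbers. We do not address that question.

\subsection{A change of variables}

All roots of $P_n$ are negative, so we usually write $x=-y$ with $y>0$. From \S\ref{sec:words} on we make a second substitution, $y=y(\theta)$, where $\theta$ is the argument of the complex number that labels $\Lambda$. Its advantage is that the roots of $P_n$ are spaced about $\pi/(n+1)$ apart in $\theta$, whatever the value of $q$. Its disadvantage is that we use it only for $\theta\le\pi/2$. Larger values of $y$ are treated by a finite difference identity in \S\ref{subsec:large}.

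\section{Combinatorics of descents and inversions}

Throughout, $q$ is a positive real number and $p=1/q$. For real $t$ we write $[t]=(q^t-1)/(q-1)$, read as $t$ when $q=1$, and we put $[n]!=[1][2]\cdots[n]$. Roots are counted with multiplicity. We abbreviate $\chi_n(q;t)$ to $\chi_n(t)$.

\subsection{The polynomials}

\begin{definition}
Let $P_n$ and $\chi_n$ be as in \eqref{eq:chi}, with $P_0=1$. For $n\ge1$ write $P_n=\sum_{d=0}^{n-1}A_dx^d$. All the $A_d$ are positive, with $A_0=1$ and $A_{n-1}=q^{\binom n2}$. Define $\beta_0,\ldots,\beta_{n-1}$ by
\[
\frac{\chi_n(t)}{t-1}=\sum_{j=0}^{n-1}(-1)^j\beta_j\,t^{n-1-j}.
\]
\end{definition}

\begin{lemma}\label{lem:dictionary}
The polynomial $\chi_n(t)$ is real-rooted if and only if $(1-x)P_n(x)-1$ is. Moreover,
\begin{equation}\label{eq:beta}
\sum_j\beta_jz^j=1+z\sum_{d\ge1}A_d(1+z)^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(1-x)^n\chi_n\big(1/(1-x)\big)=1-(1-x)P_n(x)$. Both this polynomial and $\chi_n$ have degree $n$, so their roots correspond under a real fractional linear map. Next,
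\[
\frac{\chi_n(t)}{t-1}=t^{n-1}-\sum_{d\ge1}A_d(t-1)^{d-1}t^{n-1-d}.
\]
Dividing by $t^{n-1}$ and setting $t=-1/z$ gives \eqref{eq:beta}.
\end{proof}

The next recursion is due to Stanley \cite{Sta}. We recall the proof because we will reuse it.

\begin{lemma}\label{lem:recursion}
For $n\ge1$,
\[
\frac{P_n(x)}{[n]!}=\sum_{k=1}^n\frac{q^{\binom k2}}{[k]!}\,(x-1)^{k-1}\,\frac{P_{n-k}(x)}{[n-k]!}.
\]
\end{lemma}

\begin{proof}
Writing $x=1+(x-1)$, we count permutations with a marked subset of descents, each mark having weight $x-1$. Let $k$ be maximal such that the last $k-1$ positions $n-k+1,\ldots,n-1$ are marked. The last $k$ letters decrease, and there is no condition at position $n-k$. These letters have $\binom k2$ inversions among themselves. Choosing the set of these letters contributes $[n]!/([k]![n-k]!)$.
\end{proof}

\subsection{Twisted partial sums}

When counting the sign changes of a real sequence, we ignore its zero entries.

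\begin{definition}
Fix $y>0$. Let $u=(u_1,u_2,\ldots)$ be a real sequence, either of finite length $N$ or absolutely summable, with sum $\Sigma$. Its \emph{twisted partial sums} are
\[
U_i=\sum_{j<i}u_j-y\sum_{j\ge i}u_j,
\]
for $1\le i\le N+1$ in the finite case and for all $i\ge1$ otherwise.
\end{definition}

Thus $U_{i+1}-U_i=(1+y)u_i$. The first entry of $U$ is $-y\Sigma$, and the last entry (or the limit) is $\Sigma$.

\begin{lemma}\label{lem:signs}
If $u$ has at most one sign change, then so does $U$. More precisely:
\begin{enumerate}
\item If $\Sigma\ne0$, there is $i_0\ge1$ such that $\Sigma U_i\le0$ for $i\le i_0$ and $\Sigma U_i\ge0$ for $i>i_0$.
\item If $\Sigma=0$, then $U$ has no sign change. Its nonzero entries have the sign of the first nonzero entry of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
After negating $u$ if necessary, $u$ is first $\ge0$ and then $\le0$. So $U$ weakly increases and then weakly decreases. Two sign changes would have to form the pattern $-,+,-$. This would make both $-y\Sigma$ and $\Sigma$ negative, which is impossible. Statement (1) follows by looking at the two ends. If $\Sigma=0$, both ends vanish, so $U\ge0$. In that case $u$ is zero or its first nonzero entry is positive.
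\end{proof}

\subsection{Roots and arches}\label{subsec:roots}

Fix $y>0$. For $1\le i\le n$, let $v_n(i)$ be the sum of $(-y)^{\des\sigma}q^{\inv\sigma}$ over those $\sigma\in S_n$ with $\sigma(n)=i$. Removing the last letter and standardizing gives
\begin{equation}\label{eq:v}
v_{n+1}(i)=q^{n+1-i}\Big(\sum_{j<i}v_n(j)-y\sum_{j\ge i}v_n(j)\Big),\qquad v_1(1)=1.
\end{equation}
The sum of $v_n$ is $P_n(-y)$, and $v_n(n)=P_{n-1}(-y)$. By Lemma~\ref{lem:signs} and induction, every $v_n$ is nonzero and has at most one sign change.

\begin{lemma}\label{lem:interlace}
The roots of $P_n$ are simple and negative. Write them as $-\rho_{n,k}$, with $\rho_{n,1}<\cdots<\rho_{n,n-1}$. Then
\[
\rho_{n,k}<\rho_{n-1,k}<\rho_{n,k+1}\qquad(1\le k\le n-2).
\]
At $y=\rho_{n-1,k}$ we have $(-1)^kP_n(-y)>0$ and $(-1)^kv_n(i)\ge0$ for all $i$.
\end{lemma}

\begin{proof}
The cases $n\le2$ are clear. Let $n\ge3$ and $y=\rho_{n-1,k}$. By induction, the last entry $P_{n-2}(-y)$ of $v_{n-1}$ has sign $(-1)^{k-1}$. Since $v_{n-1}$ has sum zero and at most one sign change, its first nonzero entry has sign $(-1)^k$. By Lemma~\ref{lem:signs}(2), so do all nonzero entries of $v_n$, and hence so does $P_n(-y)$. Also $P_n(0)>0$, and $P_n(-y)$ has sign $(-1)^{n-1}$ for large $y$. This locates all $n-1$ roots.
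\end{proof}

\begin{definition}
For $1\le k\le n-2$, the \emph{$k$-th arch} of $P_n$ is the interval $\rho_{n,k}<y<\rho_{n,k+1}$. It is \emph{even} if $k$ is even, that is, if $P_n(-y)>0$ on it.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $n\ge2$, and let $F(x)$ be $P_n(x)$ or $(1-x)P_n(x)$. Then $F-1$ is real-rooted if and only if every even arch contains a point $y$ with $F(-y)\ge1$.
\end{lemma}

\begin{proof}
All roots of $F$ are real and simple. So $F$ has exactly one critical point between consecutive roots, and no others. Consider the components of $\{x \in \mathbb R:F(x)>0\}$. An unbounded component contains exactly one root of $F-1$. A bounded component contains two if the maximum of $F$ on it is at least $1$, and none otherwise.

Every root of $F$ is an endpoint of exactly one component. Hence $F-1$ has $\deg F$ real roots if and only if $F$ reaches $1$ on each bounded component. The bounded components correspond to the even arches, together with $(-\rho_{n,1},1)$ when $F=(1-x)P_n$. The latter contains $0$, where $F=1$.
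\end{proof}

\section{Words in a geometric alphabet}\label{sec:words}

Throughout this section $q>1$. Put $\alpha_i=(1-p)p^{i-1}$ for $i\ge1$, so that $\sum_i\alpha_i=1$. Euler's identities give the elementary and complete symmetric functions of this alphabet:
\[
e_k(\alpha)=\frac1{[k]!},\qquad h_k(\alpha)=\frac{q^{\binom k2}}{[k]!}.
\]
In particular
\[
f(w):=\prod_{i\ge1}(1+\alpha_iw)=\sum_{k\ge0}\frac{w^k}{[k]!}
\]
is an entire function.

\subsection{The transfer operator}

\begin{definition}
Fix $y>0$. For a bounded real sequence $u$, let $Tu$ be the sequence of twisted partial sums of $(\alpha_iu_i)_{i\ge1}$. Let $\phi_1=(1,1,\ldots)$ and $\phi_{n+1}=T\phi_n$, and set
\[
W_n=\sum_i\alpha_i\phi_n(i).
\]
\end{definition}

The sequence $\phi_{n+1}$ starts at $-yW_n$ and tends to $W_n$.

\begin{lemma}\label{lem:W}
We have $W_n=P_n(-y)/[n]!$. For real $a,b$, the sequence $a\phi_n+b\phi_{n+1}$ has at most one sign change.
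\end{lemma}

\begin{proof}
By definition, $W_n$ is the sum over words $(i_1,\ldots,i_n)$ of $\alpha_{i_1}\cdots\alpha_{i_n}(-y)^d$, where $d$ counts the $j$ with $i_j\ge i_{j+1}$. Mark a subset of these positions, as in Lemma~\ref{lem:recursion}. This gives
\[
W_n=\sum_{k=1}^n h_k(\alpha)(-y-1)^{k-1}W_{n-k},\qquad W_0=1,
\]
which is the recursion satisfied by $P_n(-y)/[n]!$.

The sequence $a\phi_1+b\phi_2$ is monotone, so it has at most one sign change. Apply $T^{n-1}$ and Lemma~\ref{lem:signs}.
\end{proof}

\subsection{An eigenvector}

\begin{lemma}\label{lem:curve}
For each $\theta\in(0,\pi/2]$ there is a unique $w=w(\theta)$ of argument $\theta$ such that the angles $\theta_i=\arg(1+\alpha_iw)\in(0,\theta)$ have sum $\pi$. Define $y(\theta)$ by $f(w)=-1/y(\theta)$. Then $y(\theta)\in(0,1)$ is continuous and strictly increasing, and it tends to $0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
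The function $\arg(1+ae^{\ii\theta})$ is strictly increasing in both $a>0$ and $\theta\in(0,\pi/2]$. For fixed $\theta$, the sum $\sum_i\theta_i$ converges locally uniformly and increases from $0$ to $\infty$ with $|w|$. So $w(\theta)$ exists and is unique and continuous, and $|w(\theta)|$ is strictly decreasing.

The function $|1+ae^{\ii\theta}|$ exceeds $1$, increases with $a$ and decreases with $\theta$. So $|f(w)|$ exceeds $1$ and is strictly decreasing in $\theta$. Finally, $\theta_i\le\tan\theta_i\le\alpha_i|w|\sin\theta$, whence $|w|\ge\pi/\sin\theta$. Thus $|f(w)|\ge\alpha_1|w|\to\infty$ as $\theta\to0$.
\end{proof}

From now on, whenever an angle $\theta$ has been chosen, $w$ and $y$ stand for $w(\theta)$ and $y(\theta)$.

\begin{definition}
Put $E_i=\prod_{j\le i}(1+\alpha_jw)$, with $E_0=1$. For a bounded real sequence $u$, put
\[
\Lambda(u)=\sum_{i\ge1}\frac{\alpha_iu_i}{E_i}.
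\]
\end{definition}

We have $|E_i|\ge1$ and $E_i\to-1/y$. The arguments $\Theta_i=\theta_1+\cdots+\theta_i$ of the $E_i$ increase strictly and lie in $(0,\pi)$ for $i\ge1$.

\begin{lemma}\label{lem:eigen}
We have $\Lambda(\phi_n)=\big((1+y)/w\big)^n$. In particular,
\begin{equation}\label{eq:im}
\sum_i\alpha_i\phi_n(i)\frac{\sin\Theta_i}{|E_i|}=\Big(\frac{1+y}{|w|}\Big)^n\sin n\theta.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha_iw/E_i=1/E_{i-1}-1/E_i$, we get $w\Lambda(\phi_1)=1+y$. If $U=Tu$ has limit $U_\infty$, summation by parts gives
\[
w\Lambda(U)=U_1+yU_\infty+\sum_i\frac{U_{i+1}-U_i}{E_i}=(1+y)\Lambda(u),
\]
because $U_1=-yU_\infty$. This proves the first formula. Taking imaginary parts gives \eqref{eq:im}.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\theta\in(0,\pi/2]$.
\begin{enumerate}
\item If $y=\rho_{n-1,k}$, then $n\theta>k\pi$ and $|P_n(-y)|\ge[n]!/|w|^n$.
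\item If $(n+1)\theta=j\pi$ for an integer $j$, then $(-1)^{j-1}P_n(-y)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $W_{n-1}=0$, so $\phi_n$ has no sign change by Lemma~\ref{lem:signs}(2). Therefore
\[
|W_n|=\sum_i\alpha_i|\phi_n(i)|\ge|\Lambda(\phi_n)|\ge|w|^{-n}.
\]
The sign of $\phi_n$ is that of $W_n$, namely $(-1)^k$. So $(-1)^k\sin n\theta>0$ by \eqref{eq:im}. The same applies to the smaller roots $\rho_{n-1,1},\ldots,\rho_{n-1,k-1}$, which correspond to smaller angles. Along these $k$ increasing positive angles, $\sin n\theta$ has signs $-,+,-,\ldots$. Hence $n\theta>k\pi$.

(2) The sequence $\phi_{n+1}$ is nonzero, and the left side of \eqref{eq:im} for it vanishes. So it changes sign, and $W_n\ne0$ by Lemma~\ref{lem:signs}(2). Let $\epsilon$ be the sign of $W_n$. Take $i_0$ as in Lemma~\ref{lem:signs}(1), and put $\gamma=\Theta_{i_0}$. Then
\begin{align*}
0<\epsilon\sum_i\alpha_i\phi_{n+1}(i)\frac{\sin(\Theta_i-\gamma)}{|E_i|}
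&=\epsilon\,\Im\Big(e^{-\ii\gamma}\,\overline{\Lambda(\phi_{n+1})}\Big)\\
&=\epsilon(-1)^{j-1}|\Lambda(\phi_{n+1})|\sin\gamma.
\end{align*}
Thus $\epsilon=(-1)^{j-1}$.
\end{proof}

\subsection{Calculations needed for the arches}

The next two estimates are used only in \S\ref{sec:check}. The first says that the bound one would obtain at $q=1$ remains valid for all $q>1$.

\begin{lemma}\label{lem:modulus}
If $\theta\in(0,\pi/2]$ and $\pi/\theta\le(n-1)/2$, then
\[
\frac{|w|^n}{[n]!}\le\frac1{n!}\Big(\frac{\pi}{\sin\theta}\Big)^n.
\]
\end{lemma}

\begin{proof}
By the law of sines and the concavity of the sine,
\[
\alpha_i|w|=\frac{\sin\theta_i}{\sin(\theta-\theta_i)}\le\frac{\theta}{\sin\theta}\cdot\frac{\theta_i}{\theta-\theta_i}.
\]
With $s=|w|\sin\theta/\theta$, this says $\alpha_is/(1+\alpha_is)\le\theta_i/\theta$. Summing over $i$ gives
\[
S:=\frac{sf'(s)}{f(s)}\le\frac\pi\theta.
\]

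Let $X$ be a random variable that takes the value $k\ge0$ with probability $s^k/([k]!f(s))$. Its mean is $S$, and shifting the index of summation shows that
\[
S=s\,\mathbb E\Big(\frac{X+1}{[X+1]}\Big).
\]
Put $L=(n+1)/2$, so that $S+1\le L$. The function $t/[t]$ is convex and decreasing for $t>0$. By Jensen's inequality,
\[
S\ge s\,\frac{S+1}{[S+1]}\ge s\,\frac L{[L]},\qquad\text{whence}\qquad |w|\le\frac{\pi}{\sin\theta}\cdot\frac{[L]}{L}.
\]
Finally, $[t]/t=(q-1)^{-1}\int_0^{\log q}e^{tu}\,du$ is log-convex in $t$, and $L$ is the mean of $1,\ldots,n$. Hence $([L]/L)^n\le[n]!/n!$.
\end{proof}

Let $\tau=(1+\sqrt5)/2$.

\begin{lemma}\label{lem:rightangle}
If $1<q\le\tau$, then $y(\pi/2)\ge p^4$.
\end{lemma}

\begin{proof}
Here $\theta_i=\arctan(\alpha_i|w|)$ and $1/y=\prod_i\sec\theta_i$. Concavity of $\arctan$ gives $\theta_{i+1}\ge p\theta_i$. So the tails $t_i=\sum_{j\ge i}\theta_j$ satisfy $\theta_i\le(1-p)t_i$. In particular $\theta_i\le\pi(1-1/\tau)<1.2$. Also
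\[
t_i^2-t_{i+1}^2=\theta_i(2t_i-\theta_i)\ge\frac{1+p}{1-p}\,\theta_i^2,
\]
and summing gives
\[
\sum_i\theta_i^2\le\pi^2\,\frac{1-p}{1+p}\le\frac{\pi^2}2\log q.
\]
The function $t^{-2}\log\sec t$ is increasing on $(0,\pi/2)$, and is less than $0.8$ at $t=1.2$. Therefore $\log(1/y)\le0.4\,\pi^2\log q<4\log q$.
\end{proof}

\section{Real roots and log-concavity}

\subsection{The case $q\ge1$}

The proof of the following theorem is postponed to \S\ref{sec:check}.

\begin{theorem}\label{thm:arches}
Let $q>1$. Every even arch of $P_n$ contains a point $y$ with $P_n(-y)\ge1$.
\end{theorem}

\begin{corollary}\label{cor:real}
If $q\ge1$ and $n\ge2$, then $P_n(x)-1$ and $\chi_n(t)$ are real-rooted.
\end{corollary}

\begin{proof}
For $q>1$ this follows from Theorem~\ref{thm:arches} and Lemmas~\ref{lem:criterion} and~\ref{lem:dictionary}, since $1+y>1$. The degrees of the two polynomials do not depend on $q$, so the case $q=1$ follows by continuity of roots.
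\end{proof}

\subsection{The case $q<1$}

\begin{theorem}\label{thm:fail}
Let $0<q<1$. For all sufficiently large $n$, both $P_n(x)-1$ and $\chi_n(t)$ have nonreal roots.
\end{theorem}

\begin{proof}
We find an interval on which $P_n(-y)$ is exponentially small but has many zeros.

Put $D(u)=\prod_{j\ge0}(1-q^ju)$ and $(q;q)_n=\prod_{j=1}^n(1-q^j)$. By Euler's identity, $D(u)=\sum_kq^{\binom k2}(-u)^k/(q;q)_k$. So Lemma~\ref{lem:recursion} is equivalent to
\begin{equation}\label{eq:gf}
\sum_{n\ge0}\frac{P_n(-y)}{(q;q)_n(1+y)^{n+1}}\,u^n=\frac1{D(u)+y}.
\end{equation}
The function $D$ is positive on $[0,1)$ and negative on $(1,1/q)$. Let $y_c$ be the maximum of $-D$ on $[1,1/q]$, and let $u_c\in(1,1/q)$ be the first point where it is attained.

For $|u|<1/q$, the equation $D(u)+y=0$ is equivalent to
\[
u=1+y\,\eta(u),\qquad\text{where } \eta(u)=\prod_{j\ge1}(1-q^ju)^{-1}.
\]
The series $\eta$ has positive coefficients and constant term $1$. In particular $u_c>1+y_c$.

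Let $0<y<y_c$. On the circle $|u|=u_c$ we have $|1+y\eta(u)|<u_c$. By Rouch\'e's theorem, $D+y$ has exactly one zero in $|u|\le u_c$. This zero is simple, it lies in $(1,u_c)$, and it tends to $u_c$ as $y\to y_c$. By Hurwitz's theorem, $D+y_c$ has no zero in $|u|<u_c$.

Fix $\varrho$ with $1+y_c<\varrho<u_c$. Choose $0<\varepsilon<y_c$ so small that $1+y_c+\varepsilon<\varrho$ and that, for all $y$ in $J=[y_c-\varepsilon,y_c+\varepsilon]$, the function $D+y$ has no zero in $|u|\le\varrho$ but has a zero in $|u|<1/q$. Cauchy's estimate applied to \eqref{eq:gf} gives
\begin{equation}\label{eq:small}
(1+y)|P_n(-y)|<1\qquad\text{for all $y\in J$ and all large $n$.}
\end{equation}

Let $N_n(y)$ be the number of $k$ with $\rho_{n,k}<y$. Suppose $y$ differs from all the $\rho_{n,k}$. By Lemma~\ref{lem:interlace}, $N_{n+1}(y)-N_n(y)\in\{0,1\}$, and $P_n(-y)$ has sign $(-1)^{N_n(y)}$. So $N_n(y)$ is bounded if the sign of $P_n(-y)$ is eventually constant, and tends to infinity otherwise. Pick two such points $y_-<y_c<y_+$ in $J$.

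At $y_-$, the series \eqref{eq:gf} has a unique singularity of smallest modulus, which is a simple pole on the positive axis. So its coefficients eventually have constant sign.

At $y_+$, its radius of convergence is less than $1/q$, but it has no singularity on $[0,1/q]$. By Pringsheim's theorem \cite[Theorem IV.6]{FS}, a series whose coefficients eventually have constant sign is singular at the positive point of its circle of convergence. So the coefficients change sign infinitely often.

Thus $N_n(y_+)-N_n(y_-)\to\infty$. For large $n$, the interval $J$ contains two consecutive arches, one of which is even. Now apply \eqref{eq:small} and Lemmas~\ref{lem:criterion} and~\ref{lem:dictionary}.
\end{proof}

\subsection{Log-concavity}

We use Hoggar's theorem \cite{Hog}: if a polynomial $Q(x)$ has positive log-concave coefficients, then so does $Q(1+x)$.

\begin{lemma}\label{lem:logconcave}
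For every $q>0$, the sequence $\beta_0,\ldots,\beta_{n-1}$ is positive and log-concave.
\end{lemma}

\begin{proof}
The sequence $A_0,\ldots,A_{n-1}$ is log-concave, because $P_n$ is real-rooted. By \eqref{eq:beta} and Hoggar's theorem, $\beta_1,\ldots,\beta_{n-1}$ is positive and log-concave. Since $\beta_0=1$, it remains to show that $\beta_2\le\beta_1^2$. Log-concavity and $A_0=1$ give $A_d\le A_iA_{d-i}$ for $0<i<d$. Hence
\[
\beta_2=\sum_{d\ge2}(d-1)A_d\le\sum_{i,j\ge1}A_iA_j=\beta_1^2.\qedhere
\]
\end{proof}

Corollary~\ref{cor:real}, Theorem~\ref{thm:fail} and Lemma~\ref{lem:logconcave} together give the following.

\begin{theorem}\label{thm:main}
Let $q>0$ be real.
\begin{enumerate}
\item If $q\ge1$, then $\chi_n(q;t)$ and $\sum_{\sigma\ne\mathrm{id}}x^{\des\sigma}q^{\inv\sigma}$ have only real roots, for every $n\ge2$.
\item If $q<1$, then both polynomials have nonreal roots for every sufficiently large $n$.
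\item For every $q$ and $n$, the absolute values $\beta_j$ of the coefficients of $\chi_n(q;t)/(t-1)$ form a log-concave sequence.
\end{enumerate}
\end{theorem}

\section{Checking the heights of the arches}\label{sec:check}

In this section we prove Theorem~\ref{thm:arches}. Fix $q>1$ and an even $k$ with $2\le k\le n-2$, so that $n\ge4$. By Lemma~\ref{lem:interlace}, the point $\rho_{n-1,k}$ lies in the $k$-th arch. We can use this point in every case except the second arch for $n\ge6$.

\subsection{When $q$ or the root is large}\label{subsec:large}

\begin{lemma}\label{lem:large}
Let $y=\rho_{n-1,k}$. If $q\ge\tau$ or $y\ge p^4$, then $P_n(-y)\ge1$.
\end{lemma}

\begin{proof}
Write $z_n(j)=v_n(n-j)$ for $0\le j\le n-1$. Taking differences in \eqref{eq:v} gives
\[
(1+y)z_n(j)=p^jz_{n+1}(j)-p^{j+1}z_{n+1}(j+1).
\]
The polynomials $C_n(t)=\prod_{l=1}^{n-1}(1-p^lt)$ satisfy $C_{n+1}(t)=(1-pt)C_n(pt)$. Write $C_n(t)=\sum_j(-1)^jc_jt^j$, so that $c_j=e_j(p,\ldots,p^{n-1})$. By induction on $n$,
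\[
(1+y)^{n-1}=\sum_{j=0}^{n-1}(-1)^jc_j\,z_n(j)\qquad\text{for every } y.
\]
At $y=\rho_{n-1,k}$, all $z_n(j)$ are nonnegative by Lemma~\ref{lem:interlace}. Their sum is $P_n(-y)$, and $z_n(0)=P_{n-1}(-y)=0$. So it suffices to prove that $c_j\le(1+y)^{n-1}$ for even $j\ge2$.

Suppose $q\ge\tau$. Then $(q-1)(q^2-1)\ge1$ and $q^l-1\ge1$ for $l\ge2$. So
\[
c_j\le e_j(p,p^2,\ldots)=\prod_{l=1}^j\frac1{q^l-1}\le1.
\]

Suppose $y\ge p^4$. The sum of the $c_j$ over even $j$ is $\frac12(C_n(-1)+C_n(1))$. Since $C_n(1)\le1=c_0$, we get $c_j\le\frac12\prod_{l=1}^{n-1}(1+p^l)$ for even $j\ge2$. The elementary inequalities
\[
p\le\tfrac12+p^4,\qquad p^2\le\tfrac14+p^4,\qquad p^3\le\tfrac18+p^4
\]
give
\begin{align*}
(1+p)(1+p^2)(1+p^3)&=1+p+p^2+2p^3+p^4(1+p+p^2)\\
&\le2+6p^4+2p^8\le2(1+p^4)^3.
\end{align*}
Each remaining factor is at most $1+p^4$. So $c_j\le(1+p^4)^{n-1}\le(1+y)^{n-1}$.
\end{proof}

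\subsection{Arches beyond the second}

Let $k\ge4$ and $y=\rho_{n-1,k}$. By Lemma~\ref{lem:large} we may assume $q<\tau$ and $y<p^4$. By Lemmas~\ref{lem:curve} and~\ref{lem:rightangle}, $y=y(\theta)$ for some $\theta<\pi/2$. Lemma~\ref{lem:phase}(1) gives $\theta>4\pi/n$, so $n\ge9$. With $t=4\pi/n\le4\pi/9$, we have
\[
\frac\pi{\sin\theta}\le\frac n4\cdot\frac t{\sin t}\le\frac n4\cdot1.42<\frac ne<(n!)^{1/n}.
\]
Lemma~\ref{lem:modulus} applies because $\pi/\theta<n/4\le(n-1)/2$. It gives $|w|^n\le[n]!$. By Lemma~\ref{lem:phase}(1), $P_n(-y)\ge1$.

\subsection{The second arch}

Let $k=2$ and $n\ge6$; the two smaller cases are treated afterwards. Put
\[
\theta_-=\frac{14\pi}{5(n+1)},\qquad\theta_0=\frac{3\pi}{n+1},\qquad\theta_+=\frac{16\pi}{5(n+1)}<\frac\pi2.
\]
Then $\sin((n+1)\theta_\pm)=\mp\sin(\pi/5)$.

For $\theta\in[\theta_-,\theta_+]$, let $r>0$ be the solution of $f(r)=1/y$. It depends continuously on $\theta$. Define
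\[
G(\theta)=(1+y)W_{n-1}-rW_n.
\]

\begin{lemma}\label{lem:choose}
There is $\theta\in[\theta_-,\theta_+]$ such that $y(\theta)$ lies in the second arch and one of the following holds:
\begin{enumerate}
\item[(a)] $G(\theta)=0$;
\item[(b)] $\theta=\theta_-$ and $G(\theta)>0$;
\item[(c)] $\theta=\theta_+$ and $G(\theta)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:phase}(2) with $j=1,2,3$ shows that $y(\theta_0)>\rho_{n,2}$. Lemma~\ref{lem:phase}(1), with $n+1$ in place of $n$, shows that $y(\theta_0)<\rho_{n,3}$. So $y(\theta_0)$ lies in the second arch.

By Lemma~\ref{lem:interlace}, $W_{n-1}<0$ at $y=\rho_{n,2}$ and $W_{n-1}>0$ at $y=\rho_{n,3}$. So $G$ is negative wherever $y(\theta)=\rho_{n,2}$, and positive wherever $y(\theta)=\rho_{n,3}$.

If $G(\theta_0)\ge0$, decrease $\theta$ until $G$ vanishes or $\theta=\theta_-$. If $G(\theta_0)<0$, increase $\theta$ until $G$ vanishes or $\theta=\theta_+$. In neither case do we reach an endpoint of the arch.
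\end{proof}

\begin{lemma}\label{lem:second}
For $\theta$ as in Lemma~\ref{lem:choose},
\begin{equation}\label{eq:second}
2yW_n\ge\sin(\pi/5)\,(\Im w)\Big(\frac{1+y}{|w|}\Big)^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $W_n>0$. Put $H_i=\prod_{j\le i}(1+\alpha_jr)$, so that $H_0=1$ and $H_i\to1/y$. Define
\[
\psi_i=\frac{\phi_{n+1}(i)}{H_{i-1}},\qquad g=(1+y)\phi_n-r\phi_{n+1}.
\]
Then
\begin{equation}\label{eq:psi}
\psi_1=-yW_n,\qquad\lim_i\psi_i=yW_n,\qquad\psi_{i+1}-\psi_i=\frac{\alpha_ig_i}{H_i}.
\end{equation}
By Lemma~\ref{lem:W}, $g=Tu$ for a sequence $u$ with at most one sign change. Its limit is $G(\theta)$. So Lemma~\ref{lem:signs} describes the signs of $g$ in each of the three cases.

\emph{Case (a).} We first claim that $|E_i|\ge H_i$ for all $i$. We have $r\le|w|$, because $f(|w|)\ge|f(w)|=f(r)$. Therefore the expression in parentheses in
\[
|1+aw|^2-(1+ar)^2=a\big(2(\Re w-r)+a(|w|^2-r^2)\big)
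\]
is nondecreasing in $a$. As the $\alpha_j$ decrease, the ratios $|1+\alpha_jw|/(1+\alpha_jr)$ are first at least $1$ and afterwards at most $1$. Their infinite product is $1$. So every partial product is at least $1$, as claimed.

In this case $g$ has no sign change. Lemma~\ref{lem:eigen} gives $\Lambda(g)=(w-r)\Lambda(\phi_{n+1})$. By \eqref{eq:psi},
\[
2yW_n=\sum_i\frac{\alpha_i|g_i|}{H_i}\ge|\Lambda(g)|\ge(\Im w)\,|\Lambda(\phi_{n+1})|,
\]
which implies \eqref{eq:second}.

\emph{Cases (b) and (c).} We have
\[
\frac{H_{i-1}}{E_{i-1}}-\frac{H_i}{E_i}=(w-r)\frac{\alpha_iH_{i-1}}{E_i},
\]
and $H_i/E_i\to-1$. So $\sum_i\alpha_iH_{i-1}/E_i=2/(w-r)$. Taking imaginary parts gives
\begin{equation}\label{eq:test}
\sum_i\alpha_iH_{i-1}\frac{\sin\Theta_i}{|E_i|}=\frac{2\,\Im w}{|w-r|^2}\le\frac2{\Im w}.
\end{equation}

In case (b), $g$ is first $\le0$ and then $\ge0$. So $\psi$ decreases and then increases, and \eqref{eq:psi} shows that $\phi_{n+1}(i)\le yW_nH_{i-1}$ for all $i$. Substitute this in \eqref{eq:im} for $\phi_{n+1}$, where the sine on the right equals $\sin(\pi/5)$. Then \eqref{eq:test} gives \eqref{eq:second}.

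In case (c), $\psi$ increases and then decreases, so $\phi_{n+1}(i)\ge-yW_nH_{i-1}$ for all $i$. The sine in \eqref{eq:im} now equals $-\sin(\pi/5)$, and \eqref{eq:second} follows in the same way.
\end{proof}

We may rewrite \eqref{eq:second} as
\[
P_n(-y)\ge\frac{\sin(\pi/5)}2\cdot\sin\theta\cdot\frac{(1+y)^{n+1}}y\cdot\frac{[n]!}{|w|^n}.
\]
The first three factors satisfy
\[
\frac{\sin(\pi/5)}2>0.29,\qquad\sin\theta\ge\frac{2\theta}\pi\ge\frac{5.6}{n+1},\qquad\frac{(1+y)^{n+1}}y\ge\frac{(n+1)^{n+1}}{n^n}\ge2(n+1).
\]
Their product therefore exceeds $3$.

For the last factor, note that $\pi/\theta\le5(n+1)/14\le(n-1)/2$ because $n\ge6$. Lemma~\ref{lem:modulus} gives
\[
\frac{|w|^n}{[n]!}\le\frac1{n!}\Big(\frac{5(n+1)}{14}\Big)^n\cdot\Big(\frac{\theta_-}{\sin\theta_-}\Big)^n.
\]
Both factors on the right decrease with $n$. For the first, the ratio of consecutive terms is less than $5e/14<1$. For the second, $t^{-2}\log(t/\sin t)$ is increasing in $t$, while $\theta_-$ and $n\theta_-^2$ decrease with $n$. At $n=6$ the two factors are less than $0.34$ and $5.4$, so their product is less than $2$. We conclude that $P_n(-y)>3/2$.

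Two edge cases remain. In both we verify the hypothesis $\rho_{n-1,2}\ge p^4$ of Lemma~\ref{lem:large}.

\subsubsection{When $n=4$}
The leading coefficient of $P_3$ is $q^3$, so $\rho_{3,1}\rho_{3,2}=p^3$. Hence $\rho_{3,2}\ge p^{3/2}\ge p^4$.

\subsubsection{When $n=5$}
We have
\[
P_4(x)=1+(3q+4q^2+3q^3+q^4)x+(q^2+3q^3+4q^4+3q^5)x^2+q^6x^3.
\]
So $P_4(-p^4)=-3p-4p^2+4p^4+3p^5<0$, and $p^4$ lies in $(\rho_{4,1},\rho_{4,2})$ or exceeds $\rho_{4,3}$. The second option is impossible, since $\rho_{4,1}\rho_{4,2}\rho_{4,3}=p^6$ forces $\rho_{4,3}\ge p^2$. Hence $\rho_{4,2}>p^4$.

This completes the proof of Theorem~\ref{thm:arches}.\qed

\section{Supplementary}

\subsection{Omitting the longest permutation}

Reversing a permutation replaces $\des$ by $n-1-\des$ and $\inv$ by $\binom n2-\inv$. It also exchanges the identity with the longest element $w_0$. So Theorem~\ref{thm:main} has a mirror image.

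\begin{corollary}
The polynomial $\sum_{\sigma\ne w_0}x^{\des\sigma}q^{\inv\sigma}$ is real-rooted for every $n\ge2$ if and only if $0<q\le1$.
\end{corollary}

In particular, $q=1$ is the only positive value at which, for every $n$, either extreme permutation may be omitted without losing real-rootedness.

\subsection{The second arch: an example}

This example is not used in any proof. As $q\to1$, the function $f(w)$ tends to $e^w$, and the substitution of Lemma~\ref{lem:curve} becomes
\[
w=\log(1/y)+\ii\pi,\qquad y=e^{-\pi\cot\theta}.
\]
Take $n=6$, so that
\[
P_6(x)=1+57x+302x^2+302x^3+57x^4+x^5.
\]
The second arch runs from about $0.22$ to $1$. The angle $\theta_0=3\pi/7$ gives $y\approx0.488$, which lies in this arch as the proof of Lemma~\ref{lem:choose} predicts. There $P_6(-y)\approx13.2$.

\end{document}
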